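\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}\\}{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PM}{\mathrm{pm}}

\title{A short proof that computing Kostka numbers and
Littlewood-Richardson coefficients is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narayanan proved that computing the Kostka number $K_{\lambda\mu}$ or the
Littlewood-Richardson coefficient $c^\nu_{\lambda\alpha}$ is \#P-complete, even
if $\lambda$ has two rows. His proof uses the Robinson-Schensted-Knuth
correspondence and the hardness of counting contingency tables, which was in
turn derived from the hardness of computing volumes. We give a proof that needs
none of these results. When a two-row tableau has enough copies of $1$, its
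column condition holds automatically, and the Kostka numbers become the
coefficients of a product of geometric sums. Clearing the denominators of this
product counts the perfect matchings of a graph. The same argument works for
Littlewood-Richardson coefficients.
\end{abstract}

\section{Introduction}

Let $\lambda$, $\alpha$ and $\nu$ be partitions and let $\mu$ be a vector of
nonnegative integers, all given as lists of numbers written in binary. The
Kostka number $K_{\lambda\mu}$ is a weight multiplicity, and the
Littlewood-Richardson coefficient $c^\nu_{\lambda\alpha}$ a tensor product
multiplicity, for the general linear group. Both count tableaux, as recalled in
Section~\ref{sec:prelim}. Narayanan \cite{narayanan} showed that computing
either is \#P-complete, even if $\lambda$ has two rows. We give a simpler proof
of both statements (Theorems~\ref{th:k} and~\ref{th:c}). The only hardness
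result we assume is Valiant's theorem on the permanent \cite{valiant}.

The proof in \cite{narayanan} is the end of a chain of reductions. Dyer and
Frieze \cite{df} reduced counting knapsack solutions to computing the volume of
a cube cut by a halfspace. From this, Dyer, Kannan and Mount \cite{dkm} deduced
that counting $2\times k$ contingency tables is \#P-hard. Narayanan turns a
table into a pair of tableaux by the Robinson-Schensted-Knuth (RSK)
correspondence, shows that one of the two can be discarded, and extends the
other to a fixed shape. One more bijection leads to Littlewood-Richardson
tableaux. Recently Panova \cite{panova} and, independently, Liu and Meng
\cite{lm} proved \#P-completeness for unary input. The argument of \cite{lm}
again passes through contingency tables and RSK. The unary results do not give
the two-row statements, since for two rows and unary input both numbers can be
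found in polynomial time by dynamic programming.

We replace the whole chain by one polynomial identity,
equation~(\ref{eq:product}), and two bijections that only count the copies of a
letter in a row. Several ingredients have earlier sources. The product in
(\ref{eq:product}) is the classical generating function for compositions with
bounded parts; see \cite{gb} for its use in computing $SU(2)$ multiplicities.
Recording vertices as digits is Karp's reduction from exact cover to knapsack
\cite{karp}. Lemma~\ref{lemma:x} is the theorem of \cite{dkm}, and our proof of
it is a discrete counterpart of the argument of \cite{df}, which extracts a
signed count of knapsack solutions from volumes. Pak and Panova \cite{pp}
encode knapsack in a related way in characters of the symmetric group. The
witnesses in Proposition~\ref{prop:p} and the partitions $\alpha,\nu$ in
Lemma~\ref{lemma:c} are the standard ones, used also in \cite{narayanan}, where
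forced entries make the Littlewood-Richardson condition automatic. The
simplification here comes from two observations. Forced entries can make the
column condition automatic as well, which removes RSK. A finite difference of
the resulting counts is exactly a number of perfect matchings, which removes
the volumes.

\section{Preliminaries and Notation}\label{sec:prelim}

A {\bf partition} $\nu=(\nu_1,\dots,\nu_p)$ is a weakly decreasing sequence of
nonnegative integers; trailing zeros may be added or dropped. Its {\bf diagram}
has $\nu_i$ left-justified boxes in row $i$, with row $1$ at the top. If the
diagram of $\alpha$ is contained in that of $\nu$, the remaining boxes form the
{\bf skew shape} $\nu/\alpha$. An ordinary shape is the case $\alpha=0$.

A {\bf tableau} places a positive integer in each box of a shape, so that rows
increase weakly to the right and columns increase strictly downwards. It has
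{\bf content} $\mu$ if each $j$ occurs $\mu_j$ times. Read the rows from top to
bottom, each from right to left. The tableau is {\bf LR} if, for every $j$,
each initial segment of this reading has at least as many copies of $j$ as of
$j+1$.

The {\bf Kostka number} $K_{\lambda\mu}$ counts the tableaux of shape $\lambda$
and content $\mu$. The {\bf Littlewood-Richardson coefficient}
$c^\nu_{\lambda\alpha}$ counts the LR tableaux of shape $\nu/\alpha$ and
content $\lambda$, and is $0$ if $\alpha$ is not contained in $\nu$. This is
the usual description of the coefficient of the Schur function $s_\nu$ in
$s_\alpha s_\lambda=s_\lambda s_\alpha$ (\cite{fulton}, Chapter~5). An
equivalent description of the same number is used in \cite{narayanan}.

A function $f$ is in {\bf \#P} if $f(x)$ is the number of witnesses $y$, of a
length polynomial in that of $x$, for which a fixed polynomial time test
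accepts $(x,y)$. As in \cite{valiant}, $f$ is {\bf \#P-hard} if every function
in \#P can be computed in polynomial time with an oracle for $f$. It is
{\bf \#P-complete} if it also belongs to \#P. {\bf Valiant's theorem}
\cite{valiant} states that computing the permanent of a $0$-$1$ matrix is
\#P-complete. Equivalently, so is computing the number $\PM(G)$ of perfect
matchings of a bipartite graph $G$ with $n$ vertices on each side.

For $\mathbf{b}=(b_1,\dots,b_k)\in\Z_{\geq0}^k$ and $r\in\Z_{\geq 0}$, we write
$B=b_1+\dots+b_k$ and
$$X(\mathbf{b},r)=\{x\in\Z^k \;:\; 0\leq x_i\leq b_i \text{ for all } i,\quad
x_1+\dots+x_k=r\}.$$
This set is empty if $r>B$, and has one element if $r=0$.

\section{Both problems belong to \#P}

\begin{proposition}\label{prop:p}
The functions $K_{\lambda\mu}$ and $c^\nu_{\lambda\alpha}$ belong to \#P.
\end{proposition}
\begin{proof}
Consider any shape $\nu/\alpha$ with $p$ rows and any content
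$(\gamma_1,\dots,\gamma_t)$. A filling with weakly increasing rows is
determined by the numbers $m_{ij}$ of copies of $j$ in row $i$. These form an
arbitrary nonnegative integer matrix with row sums $\nu_i-\alpha_i$ and column
sums $\gamma_j$. The filling is a tableau exactly when
$$\alpha_{i+1}+\sum_{h\leq j}m_{i+1,h}\;\leq\;\alpha_i+\sum_{h<j}m_{ih}
\qquad(1\leq i<p,\ 1\leq j\leq t).$$
Indeed, if we put $0$ in the boxes of $\alpha$, this says that the entries
$\leq j$ of row $i+1$ lie below entries $<j$ of row $i$. Within a row, the
copies of $j+1$ are read before the copies of $j$. So the tableau is LR exactly
when
$$\sum_{h\leq i}m_{h,j+1}\;\leq\;\sum_{h<i}m_{hj}
\qquad(1\leq i\leq p,\ 1\leq j<t).$$
Take $(m_{ij})$ as the witness, writing each entry with as many bits as
$\nu_1$. Each tableau has exactly one witness, and all the conditions can be
tested in polynomial time. For Kostka numbers, use the shape $\lambda/0$ and
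omit the LR test.
\end{proof}

\section{Hardness Results}

\begin{lemma}\label{lemma:x}
Computing $|X(\mathbf{b},r)|$ from $\mathbf{b}$ and $r$ is \#P-hard.
\end{lemma}
\begin{proof}
Let $G$ be a bipartite graph with vertices $1,\dots,2n$ and $k\geq1$ edges. If
the $i^{th}$ edge joins $u$ and $v$, give it the weight
$w_i=(k+1)^u+(k+1)^v$. Put
$$b_i=w_i-1,\qquad R=\sum_{v=1}^{2n}(k+1)^v.$$
A set $S$ of edges has total weight $w(S)=\sum_v\deg_S(v)\,(k+1)^v$. The
degrees are at most $k$, so they are the digits of $w(S)$ in base $k+1$. Hence
$w(S)=R$ if and only if $S$ is a perfect matching, and in that case $|S|=n$.

By the definition of $X(\mathbf{b},r)$, we have
$\sum_r|X(\mathbf{b},r)|\,q^r=\prod_i(1+q+\dots+q^{b_i})$. Therefore
\begin{equation}\label{eq:product}
(1-q)^k\sum_{r}|X(\mathbf{b},r)|\,q^r\;=\;\prod_{i=1}^k(1-q^{w_i})
\;=\;\sum_S(-1)^{|S|}q^{w(S)}.
\end{equation}
Comparing the coefficients of $q^R$, and noting that $R>k$, we get
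\begin{equation}\label{eq:pm}
\sum_{j=0}^k(-1)^j\binom{k}{j}\,|X(\mathbf{b},R-j)|\;=\;(-1)^n\,\PM(G).
\end{equation}
The numbers $b_i$ and $R$ have $O(n\log(k+1))$ bits, and each count in
(\ref{eq:pm}) is at most $\prod_i w_i$. So $\PM(G)$ can be computed in
polynomial time with $k+1$ oracle calls, and Valiant's theorem applies.
\end{proof}

\begin{lemma}\label{lemma:k}
Let $1\leq r\leq B$, $\lambda=(2B-r,\,r)$ and $\mu=(B,b_1,\dots,b_k)$. Then
$K_{\lambda\mu}=|X(\mathbf{b},r)|$.
\end{lemma}
\begin{proof}
The $B$ copies of $1$ must fill the first $B$ boxes of the top row. Since
$r\leq B$, every box of the bottom row lies below a $1$, so the columns
increase strictly however the other letters are placed. A tableau is therefore
just a choice of how many of the $b_i$ copies of $i+1$ go in the bottom row,
say $x_i$, subject to $\sum_i x_i=r$.
\end{proof}

For example, if $\mathbf{b}=(3,2,2)$ and $r=3$, then $x=(1,0,2)$ gives the
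tableau on the left of Figure~\ref{fig:example}.

\begin{figure}[ht]
$$\setlength{\arraycolsep}{3pt}
\begin{array}[t]{*{11}{c}}
1&1&1&1&1&1&1&2&2&3&3\\
2&4&4
\end{array}
\qquad\qquad
\begin{array}[t]{*{14}{c}}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&1&1&1&1&1&1\\
\cdot&\cdot&\cdot&\cdot&1&1&2\\
\cdot&\cdot&1&1\\
2&2
\end{array}$$
\caption{The tableaux of Lemmas~\ref{lemma:k} and~\ref{lemma:c} for
$\mathbf{b}=(3,2,2)$ and $x=(1,0,2)$. Dots mark the boxes of $\alpha$.}
\label{fig:example}
\end{figure}

\begin{theorem}\label{th:k}
Computing $K_{\lambda\mu}$ is \#P-complete, and remains so if $\lambda$ is
required to have two rows.
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:p}. Outside the trivial cases $r=0$ and
$r>B$, Lemma~\ref{lemma:k} expresses $|X(\mathbf{b},r)|$ as a two-row Kostka
number whose parameters are computable in polynomial time. Hardness follows
from Lemma~\ref{lemma:x}.
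\end{proof}

\begin{lemma}\label{lemma:c}
Let $1\leq r\leq B$ and $\lambda=(2B-r,\,r)$. Let
$\alpha=(\alpha_1,\dots,\alpha_k)$, where $\alpha_i=b_i+\dots+b_k$, and let
$\nu=(2B,\alpha_1,\dots,\alpha_k)$. Then
$c^\nu_{\lambda\alpha}=|X(\mathbf{b},r)|$.
\end{lemma}
\begin{proof}
The rows of $\nu/\alpha$ have lengths $B,b_1,\dots,b_k$. No two share a column,
because $\nu_{i+1}=\alpha_i$. We must fill them with $2B-r$ ones and $r$ twos.
The first entry read in an LR tableau is a $1$, so the whole top row consists
of ones. These $B$ ones are read before any of the $r\leq B$ twos, so the LR
condition holds however the other rows are filled. An LR tableau is therefore
just a choice of how many of the $b_i$ boxes of row $i+1$ hold a $2$, say
$x_i$, subject to $\sum_i x_i=r$.
\end{proof}

\begin{theorem}\label{th:c}
Computing $c^\nu_{\lambda\alpha}$ is \#P-complete, and remains so if $\lambda$
is required to have two rows.
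\end{theorem}
\begin{proof}
Repeat the proof of Theorem~\ref{th:k}, with Lemma~\ref{lemma:c} in place of
Lemma~\ref{lemma:k}.
\end{proof}

\section{Conclusion}

By (\ref{eq:pm}), the number of perfect matchings of a bipartite graph with $k$
edges is, up to sign, a $k^{th}$ finite difference of two-row Kostka numbers of
one fixed content. The same holds for Littlewood-Richardson coefficients with
one fixed skew shape.

Nothing is lost in the type of reduction. The elements of $X(\mathbf{b},r)$ are
the second rows of the $2\times k$ contingency tables with column sums
$\mathbf{b}$ and row sums $(B-r,r)$. So Lemmas~\ref{lemma:k} and~\ref{lemma:c}
are count-preserving reductions from the same problem as in \cite{narayanan}.
Several oracle calls are used only in Lemma~\ref{lemma:x}, which proves the
result that \cite{narayanan} quotes from \cite{dkm}.

\begin{thebibliography}{99}

\bibitem{df} M. E. Dyer and A. M. Frieze, On the complexity of computing the
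volume of a polyhedron, {\em SIAM J. Comput.} 17 (1988), 967--974.

\bibitem{dkm} M. Dyer, R. Kannan and J. Mount, Sampling contingency tables,
{\em Random Structures Algorithms} 10 (1997), 487--506.

\bibitem{fulton} W. Fulton, {\em Young Tableaux}, Cambridge University Press,
1997.

\bibitem{gb} J. A. Gyamfi and V. Barone, On the composition of an arbitrary
collection of $SU(2)$ spins: an enumerative combinatoric approach,
arXiv:1706.02382.

\bibitem{karp} R. M. Karp, Reducibility among combinatorial problems, in
{\em Complexity of Computer Computations}, Plenum Press, 1972, 85--103.

\bibitem{lm} C. Liu and B. Meng, A complexity dichotomy for counting matrices
with prescribed margins, arXiv:2612.34544.

\bibitem{narayanan} H. Narayanan, The computation of Kostka numbers and
Littlewood-Richardson coefficients is \#P-complete, arXiv:math/0501176.
Published as: On the complexity of computing Kostka numbers and
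Littlewood-Richardson coefficients, {\em J. Algebraic Combin.} 24 (2006),
347--354.

\bibitem{pp} I. Pak and G. Panova, On the complexity of computing Kronecker
coefficients, arXiv:1404.0653.

\bibitem{panova} G. Panova, preprint of November 26, 2026, as reported in
Section~1.2 of \cite{lm}.

\bibitem{valiant} L. G. Valiant, The complexity of computing the permanent,
{\em Theoret. Comput. Sci.} 8 (1979), 189--201.

\end{thebibliography}

\end{document}
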